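\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\B}{\mathbf B}\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathrm R}\newcommand{\rg}{\mathrm R\Gamma}
\newcommand{\dr}{\mathrm{dR}}\newcommand{\hk}{\mathrm{HK}}\newcommand{\st}{\mathrm{st}}
\newcommand{\crr}{\mathrm{cr}}\newcommand{\FF}{\mathrm{FF}}\newcommand{\sep}{\mathrm{sep}}
\newcommand{\proeet}{\mathrm{pro\acute et}}\newcommand{\eet}{\mathrm{\acute et}}
\newcommand{\sd}{\mathcal D}\newcommand{\so}{\mathcal O}\newcommand{\se}{\mathcal E}\newcommand{\scc}{\mathcal C}
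\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\colim}{\operatorname{colim}}\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ab}{{[a,b[}}

\begin{document}
\title[$C_{\dr}$-conjecture]{$C_{\dr}$-conjecture for analytic varieties via Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hodge and filtered de Rham cohomologies of a smooth $p$-adic analytic variety, proper or not, are functors of its geometric pro-\'etale cohomology, seen only as a complex of Galois modules. They are the images of an explicit residue map built from $\B_{\dr}$. This holds for compactly supported cohomology of all smooth partially proper varieties and for usual cohomology of all smooth dagger varieties (in the latter case, if the de Rham cohomology has infinite rank, we get only the separated quotient of Hodge cohomology).

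The corresponding statement for Hyodo--Kato cohomology is false: we construct two varieties with isomorphic complexes of Galois modules and different monodromy operators.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a finite extension of $\Q_p$, let $C$ be the completion of its algebraic closure, and let $G$ be its absolute Galois group. We write $\sd(G)$ for the derived $\infty$-category of solid $\Q_p[G]$-modules and call its objects \emph{Galois complexes}.

\subsection{Motivation}
We first recall what is known about the passage from \'etale to de Rham cohomology.

\subsubsection{Proper setting}
For a smooth proper rigid analytic variety $X$ over $K$, the conjectures $C_{\mathrm{HT}}$ and $C_{\dr}$ of Tate and Fontaine, proved in this generality by Scholze \cite{Sch}, give
\begin{equation}\label{proper}
H^{n-a}(X,\Omega^a)\simeq (H^n_{\eet}(X_C,\Q_p)\otimes C(a))^G,\qquad
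H^n_{\dr}(X)\simeq (H^n_{\eet}(X_C,\Q_p)\otimes\B_{\dr})^G .
\end{equation}
Conjecture $C_{\st}$ gives a similar formula for Hyodo--Kato cohomology. The only input of these formulas is a Galois representation.

\subsubsection{Analytic setting}
Without properness, pro-\'etale cohomology contains large $C$-vector spaces and \eqref{proper} breaks down. Colmez and Nizio{\l} conjectured \cite[Conj.~1.6]{CN2} that, for a smooth dagger variety, the duals of de Rham and Hyodo--Kato cohomology are the spaces of equivariant maps from $H^n_{\proeet}(X_C,\Q_p)$ to $\B_{\dr}$ and $\B_{\st}$. They proved it in many cases, including Stein varieties. The examples of Colmez--Nizio{\l}--Shao \cite{CNS} show that this recipe cannot work in general: vector bundles of negative slope appear on the Fargues--Fontaine curve, and they mix two consecutive degrees. So one has to work with the whole complex.

A derived formula for compactly supported cohomology was proved by Colmez, Gilles, Li, and Nizio{\l} \cite{CGLN}; according to \cite{CNS}, their method also applies to quasi-compact dagger varieties. The input of that formula is more than a Galois complex. It is an Arithmetic Topological Vector Space, which records the cohomology of $X_S$ for all strictly totally disconnected perfectoid spaces $S$ over $C$. The obstacle to working in $\sd(G)$ is that this category has too many extensions: $\Ext^1_{\sd(G)}(C,C)$ has infinite dimension \cite[App.~A]{CGLN}.

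This leaves open whether the Galois complex by itself determines the differential cohomologies. We show that the answer is yes for Hodge and de Rham cohomology, and no for Hyodo--Kato cohomology.

\subsection{Main theorems}
\subsubsection{The functor}\label{functor}
Let $\chi$ be the cyclotomic character and let $t\in\B^+_{\dr}$ be Fontaine's $2\pi i$. There is an element $y\in\B_{\dr}^+$, unique modulo $\Q_p+\Q_pt$, such that
\begin{equation}\label{y}
g(y)=\chi(g)\big(y+c(g)+t\log\chi(g)\big),\qquad c(g)\in\Q_p,
\end{equation}
for all $g\in G_{\Q_p}$ (Lemma \ref{exy}). Let $e\in K\otimes_{\Q_p}K$ be the idempotent of the diagonal. For integers $a<b$, set
\[
T=t^a\B^+_{\dr}/t^b\B^+_{\dr},\qquad \check T=t^{-b}\B^+_{\dr}/t^{-a}\B^+_{\dr},
\]
\begin{equation}\label{tau}
\tau=e\,(y\otimes1-1\otimes y)\sum_{a\le i<b}t^{-i-1}\otimes t^i\ \in\ \check T\otimes_{\Q_p}T .
\end{equation}
The tensor $\tau$ is fixed by $G$ and depends on no choices. Hence, for every Galois complex $M$, the rule $f\mapsto(f\otimes1)(\tau)$ defines a $K$-linear \emph{residue map}
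\[
\kappa:\quad \R\uHom_G(\check T,M)\to\rg(G,M\otimes_{\Q_p}T).
\]
We define the solid $K$-module
\[
\D^n_{\ab}(M):=\im\big(H^{n+1}(\kappa)\big)\subset H^{n+1}(G,M\otimes_{\Q_p}T).
\]
For a solid $K$-module $W$, let $W^{\sep}$ be its quotient by the common kernel of all maps $W\to K$. We denote by $\overline{\D}^n_{\ab}(M)$ the image of $\D^n_{\ab}(M)$ in $H^{n+1}(G,M\otimes T)^{\sep}$.

\subsubsection{The statements}
Let $\Omega^{\ab}$ be the complex $\Omega^a\to\cdots\to\Omega^{b-1}$, with $\Omega^i$ in degree $i$.

\begin{theorem}[Conjecture $C_{\dr}$ for Galois complexes]\label{main}
Let $X$ be a smooth dagger variety over $K$. Let $a<b$ and $n$ be integers.
\begin{enumerate}
\item If the de Rham cohomology of $X$ has finite rank (for example, if $X$ is quasi-compact), there is a natural isomorphism of solid $K$-modules
\[
\D^n_{\ab}\big(\rg_{\proeet}(X_C,\Q_p)\big)\simeq H^n(X,\Omega^{\ab}).
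\]
\item If $X$ is partially proper, there is a natural isomorphism
\[
\D^n_{\ab}\big(\rg_{\proeet,c}(X_C,\Q_p)\big)\simeq H^n_c(X,\Omega^{\ab}).
\]
\item For any $X$, there is a natural isomorphism
\[
\overline{\D}^n_{\ab}\big(\rg_{\proeet}(X_C,\Q_p)\big)\simeq H^n(X,\Omega^{\ab})^{\sep}.
\]
\end{enumerate}
These isomorphisms commute with the transition and boundary maps obtained by varying $a$ and $b$.
\end{theorem}

For $b=a+1$ we get the Hodge cohomology $H^{n-a}(X,\Omega^a)$. For $b>\dim X$ we get de Rham cohomology and its filtration. Since $H^n_{\dr}(X)$ is always separated, claim (3) recovers the filtered space $H^n_{\dr}(X)$ for \emph{every} smooth dagger variety.

\begin{remark}
(1) In claims (1) and (2) the Hodge cohomology may be infinite dimensional and non-separated.

(2) Neither the source nor the target of $\kappa$ gives the right answer. Already for the open disc, the source contains $\Ext^1_{\sd(G)}(C,C)$ and the target contains $(C\otimes_{\Q_p}C)^G$. Both spaces are infinite dimensional, and the theorem says that the excess is not seen by $\kappa$.

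(3) The main point is the Hodge filtration and Hodge cohomology. At least in finite rank, the unfiltered group $H^n_{\dr}(X)$ can also be obtained from the Bloch--Kato exponential for a large Tate twist.

(4) We do not know whether the separated quotient is needed in claim (3). We do not treat rigid varieties without an overconvergent structure.
\end{remark}

In finite rank, finite dimensional coefficients suffice. Thus coherent cohomology is the image of a map between cohomology groups of two $\Q_p$-local systems pulled back from $K$:

\begin{corollary}\label{local}
Assume that the de Rham cohomology of $X$ has finite rank. If $\check V\subset\check T$ and $V\subset T$ are large enough finite dimensional $\Q_p$-subrepresentations, the map $\tau:\check V^*\to V$ yields
\[
H^n(X,\Omega^{\ab})\simeq\im\big(H^{n+1}_{\proeet}(X,\check V^*)\to H^{n+1}_{\proeet}(X,V)\big).
\]
\end{corollary}

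No functor on Galois complexes can do the same for Hyodo--Kato cohomology:

\begin{theorem}[Failure of Conjecture $C_{\st}$ for Galois complexes]\label{counter}
There exist smooth partially proper varieties $X,Y$ over $K$, with de Rham cohomology of finite rank, such that in $\sd(G)$
\[
\rg_{\proeet}(X_C,\Q_p)\simeq\rg_{\proeet}(Y_C,\Q_p),\qquad
\rg_{\proeet,c}(X_C,\Q_p)\simeq\rg_{\proeet,c}(Y_C,\Q_p),
\]
while the monodromy $N$ is nonzero on $H^2_{\hk}(X_C)$ and $H^{10}_{\hk,c}(X_C)$, and zero on $H^2_{\hk}(Y_C)$ and $H^{10}_{\hk,c}(Y_C)$.
\end{theorem}

So the additional structure used in \cite{CGLN} can be dispensed with for de Rham cohomology, whereas some such structure is indispensable for Hyodo--Kato cohomology.

\subsection{Outline of the proof}
\subsubsection{A reciprocity law}
Let $M$ be the pro-\'etale cohomology of $X_C$. The basic comparison theorem provides versions $\sigma$ and $\rho$ of the exponential and dual exponential maps of Bloch and Kato:
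\[
H^n(X,\Omega^{\ab})\xrightarrow{\sigma}H^{n+1}\R\uHom_G(\check T,M)\xrightarrow{\kappa}H^{n+1}(G,M\otimes T)\xrightarrow{\rho}H^n(X,\Omega^{\ab}).
\]
The term $t\log\chi$ in \eqref{y} makes the composite invertible. It remains to show that $\kappa$ induces the zero map from the cokernel of $\sigma$ to the cokernel of $\kappa\sigma$.

\subsubsection{Separating the two cokernels}
The tensor $\tau$ involves only $G$-finite vectors, so we may replace $\check T$ and $T$ by their finite dimensional subrepresentations. Suppose that $M$ is an almost $C$-representation placed in degree $0$. We show that the first cokernel then lives in degrees $\ge1$ and the second one in degrees $\le0$. A truncation argument along the Harder--Narasimhan filtration gives the vanishing for complexes. The vanishing takes place at a finite level, and this allows us to add arbitrary solid Hodge cohomology and to pass to limits.

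\subsubsection{The counterexample}
A monodromy operator that goes from a bundle of negative slope to a bundle of positive slope is recorded only by a class in $\Ext^2$. This class is nonzero on the Fargues--Fontaine curve but can vanish in $\sd(G)$. We realize this situation geometrically.

\subsubsection*{Organization of the paper}
In Section 2 we study finite vectors in almost $C$-representations. Section 3 contains the reciprocity law. In Section 4 we prove an abstract form of Theorem \ref{main}, which we apply to varieties in Section 5. Theorem \ref{counter} is proved in Section 6.

\subsubsection*{Notation and conventions}
Varieties are separated, taut, countable at infinity, and of finite dimension. Partially proper varieties carry their canonical dagger structure. We fix a cut-off cardinal for condensed sets and refer to \cite[Sec.~3]{RR} for solid functional analysis. Tensor products are solid and derived. They are over $\Q_p$ unless a base is indicated. A \emph{finite} representation is a continuous representation of $G$ of finite dimension over $\Q_p$. We write $X_{\FF}$ for the Fargues--Fontaine curve of $C^\flat$ and $\infty$ for the point $t=0$. The symbol $(j)$ always denotes a Tate twist. We use freely Tate's theorem \cite{Ta}: $\rg(G,C(j))=0$ for $j\neq0$, and $H^*(G,C)=K\oplus K\log\chi$.

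\section{Almost $C$-representations}
The goal of this section is to show that morphisms of almost $C$-representations can be computed on finite vectors.

\subsection{Fontaine's results}
Two Banach representations of $G$ are \emph{almost isomorphic} if they become isomorphic after dividing each by a finite subrepresentation. Let $\scc$ be the category of Banach representations almost isomorphic to some $C^m$. We quote the following results from \cite[Sec.~5, Sec.~6]{Fo1} and \cite{Fo2}.

\begin{theorem}[Fontaine]\label{fontaine}
\begin{enumerate}
\item The category $\scc$ is abelian and its morphisms are strict. It contains the $\B^+_{\dr}$-representations of finite length, and $C(j)$ is almost isomorphic to $C$. An extension of $M$ by $M'$ in $\scc$ splits after push-out to $M'/V$, for some finite $V\subset M'$.
\item The groups $\Ext^i(M,M')$ in $\scc$ are finite dimensional and vanish for $i>2$. For finite $V$, we have $\Ext^i(V,M)=H^i(G,M\otimes V^*)$. There is a natural perfect duality between $\Ext^i(M,M')$ and $\Ext^{2-i}(M',M(1))$.
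\item The functor $\rg(X_{\FF},-)$ identifies the bounded derived category of $G$-equivariant coherent sheaves on $X_{\FF}$ with $D^b(\scc)$.
\end{enumerate}
\end{theorem}

Under (3), a finite representation $V$ corresponds to $V\otimes\so$, and a $\B_{\dr}^+$-representation of finite length to a skyscraper sheaf at $\infty$. We use the same letter for both objects. Undecorated $\Hom$ and $\Ext$ are taken in $D^b(\scc)$.

\subsection{Finite vectors}
For $M\in\scc$ and $M'\in D^b(\scc)$, set
\[
J^i(M,M'):=\lim\nolimits_{V}\Ext^i(M/V,M'),
\]
where $V$ runs through the finite subrepresentations of $M$. Cofiltered limits of finite dimensional spaces are exact. Hence $J^*$ is cohomological in $M'$, and we have an exact sequence
\begin{equation}\label{J}
J^i(M,M')\to\Ext^i(M,M')\to\lim\nolimits_V\Ext^i(V,M')\to J^{i+1}(M,M').
\end{equation}

\begin{proposition}\label{finite}
Let $M,M'\in\scc$.
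\begin{enumerate}
\item If $M'$ is finite, then $\Ext^i(M,M')\xrightarrow{\sim}\lim_V\Ext^i(V,M')$ for all $i$.
\item In general, $\Hom(M,M')\xrightarrow{\sim}\lim_V\Hom(V,M')$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By duality, $J^i(M,M')$ is dual to $\colim_V\Ext^{2-i}(M'(-1),M/V)$. This colimit vanishes. In degree $0$ this is because a map from $M'(-1)$ has finite dimensional image. In degree $1$ it is the last claim of Theorem \ref{fontaine}(1). A class of degree $2$ is a Yoneda product of two classes of degree $1$, so it dies as well. We conclude by \eqref{J}.

(2) It suffices to show that $J^0=J^1=0$. The groups $J^i(M,M')$ are additive in both variables. They do not change if we divide $M$ by a finite subrepresentation (by cofinality), or if we do this to $M'$ (by (1)). So we may assume that $M=C$ and $M'=C(-1)$. The resolution $0\to\so\otimes\Q_p(1)\to\so'\to C\to0$ is a modification at $\infty$, where $\so'$ has completed stalk $\B^+_{\dr}$. Thus $\Ext^*(C,C(-1))$ is built from the Galois cohomology of $C(-1)$ and $C(-2)$, and it vanishes. By \eqref{J}, we are reduced to proving that
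\[
\lim\nolimits_{V\subset C}\Hom(V,C(-1))=0 .
\]

Let $\lambda:G\to\Z_p^\times$ be an unramified character, and set $U_\lambda=t^{-1}(\B^+_{\crr})^{\varphi=p}\otimes\lambda$. Since $C\otimes\lambda\simeq C$, the fundamental exact sequence gives
\[
0\to\lambda\to U_\lambda\to C(-1)\to0 .
\]
By (1), $\lim_V\Ext^1(V,\lambda)=\Ext^1(C,\lambda)$, which is dual to $H^1(G,C(1))=0$. Hence any compatible family $(\eta_V:V\to C(-1))_V$ lifts to $U_\lambda$, and this holds for \emph{every} $\lambda$. Now fix $V$. We have
\[
\Hom(V,U_\lambda)\subset\big(D_{\crr}(V^*)\otimes D_{\crr}(\lambda)\big)^{\varphi=1},
\]
the tensor product being over the maximal unramified subfield of $K$. The right-hand side is zero for all but finitely many $\lambda$, as one sees from the eigenvalues of the linearized Frobenius. Thus $\eta_V=0$.
\end{proof}

\section{The residue map}
We now construct the residue map and prove the reciprocity law.

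\subsection{Preliminaries}
\subsubsection{Solid modules}
Recall that a Smith space is a space of the form $(\prod_I\Z_p)[1/p]$. Smith spaces are compact, projective, and flat, and they are stable under tensor products.

\begin{lemma}\label{solid}
\begin{enumerate}
\item The functor $\rg(G,-)$ commutes with colimits and with $W\otimes-$, for $W\in\sd(\Q_{p,\square})$. A Smith representation of $G$ is compact in $\sd(G)$.
\item Tensoring with a Fr\'echet space is exact and commutes with countable products of uniformly bounded complexes.
\item For a tower $(W_k)$ of solid $K$-modules, every map $\R^1\lim_kW_k\to K$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\mathrm{cd}_p(G)=2$. By Tate's duality and Euler characteristic formulas, $\dim H^i(G,S)\le([K:\Q_p]+2)\dim S$ for simple $\mathbf F_p[G]$-modules $S$. So the minimal projective resolution of $\Z_p$ over $\Z_p[[G]]$ is finite, with finitely generated terms. This gives the first claim, and the second one follows.

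(2) For a Smith space, resolve the complexes by direct sums of Smith spaces. Then use the formula $\prod_I\Z_p\otimes_{\Z_p}\prod_J\Z_p=\prod_{I\times J}\Z_p$ and the distributivity of products over filtered colimits. A Fr\'echet space is the union of its Smith subspaces. Countably many of these always lie in a single one, so this union commutes with countable products.

(3) It suffices to show that a map $\ell:\prod_kW_k\to K$ vanishing on $\bigoplus_kW_k$ is zero, and this can be checked on points $w=(w_k)$. The tails $(0,\dots,0,w_m,w_{m+1},\dots)$ converge to $0$, and $\ell$ takes the value $\ell(w)$ on all of them. Hence $\ell(w)=0$.
\end{proof}

\subsubsection{The tensor $\tau$}
Extensions of Tate characters that are not de Rham were used by Fontaine \cite{Fo1} to show that extensions of $\B^+_{\dr}$-representations are almost split. The element $y$ comes from the simplest of them.

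\begin{lemma}\label{exy}
There exists $y\in\B_{\dr}^+$ satisfying \eqref{y}, and it is unique modulo $\Q_p+\Q_pt$. The tensor $\tau$ is fixed by $G$, does not depend on $y$ or $t$, and lies in $\check V\otimes V$ for some finite $\check V\subset\check T$ and $V\subset T$.
\end{lemma}
\begin{proof}
The group $H^1(G_{\Q_p},\Q_p(-1))$ has dimension $1$, and $H^1_g(G_{\Q_p},\Q_p(-1))=0$ \cite[Ex.~3.9]{BK}. Hence
\[
H^1(G_{\Q_p},\Q_pt^{-1})\to H^1(G_{\Q_p},t^{-1}\B^+_{\dr})=\Q_p\log\chi
\]
is bijective. So there is $z\in t^{-1}\B_{\dr}^+$, unique modulo $\Q_pt^{-1}+\Q_p$, with $(g-1)z=c(g)t^{-1}+\log\chi(g)$ and $c(g)\in\Q_p$. We take $y=tz$.

Let $\delta=e\sum_{a\le i<b}t^{-i-1}\otimes t^i$ and $\tilde\tau=(y\otimes1-1\otimes y)\delta$, both in $t^{-b}\B^+_{\dr}\otimes T$. We have $g\delta=\chi(g)^{-1}\delta$ and, by telescoping, $(t\otimes1-1\otimes t)\delta=e(t^{-a}\otimes t^a)$. Therefore
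\begin{equation}\label{cocycle}
(g-1)\tilde\tau=\log\chi(g)\;e(t^{-a}\otimes t^a),\qquad g\in G .
\end{equation}
Since $t^{-a}=0$ in $\check T$, the image $\tau$ of $\tilde\tau$ is invariant and does not depend on $y$. Rescaling $t$ rescales $y$ and $\delta$ by inverse factors. Finally, the $K$-span of the $t^i$ and $t^iy$ is finite dimensional and $G$-stable, both in $\check T$ and in $T$.
\end{proof}

This justifies the definitions of Section \ref{functor}. If $a'\le a$ and $b'\le b$, the tensors attached to $[a,b[$ and $[a',b'[$ have the same image in $\check T_{\ab}\otimes T_{[a',b'[}$. So, for a solid $G$-module $M$, the maps $\uHom(\check T,M)\to M\otimes T$ are natural in $(a,b)$. Applying this to injective resolutions, we see that $\kappa$ commutes with the transition maps and with the boundary maps for $a<b<c$.

\subsection{Triples}
We abstract the data appearing in the basic comparison theorem.

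\subsubsection{Definitions}
Fix an integer $r\ge\max(1,b)$. A \emph{filtered complex} $F$ is a diagram
\[
0=F^r\to F^{r-1}\to\cdots\to F^0=D
\]
in $\sd(K_\square)$. We set $F^i=D$ for $i\le0$, $F^i=0$ for $i\ge r$, and $F^{\ab}=F^a/F^b$. For $0\le j<r$, let $K\langle j\rangle$ be $K$ with its filtration jumping at $j$. We write $F^j(D\otimes_K\B_{\dr})$ for the tensor product filtration.

A \emph{triple} $E=(A,F,\iota)$ consists of a Galois complex $A$, a filtered complex $F$, and a map $\iota:A\to D\otimes_Kt^{-r}\B_{\dr}^+$ in $\sd(G)$. Triples form a stable $\infty$-category, tensored over $\sd(\Q_{p,\square})$. By Lemma \ref{solid}(2), it has a componentwise $t$-structure. The Galois complex of $E$ is the fiber product
\[
M(E):=A\times_{D\otimes_Kt^{-r}\B^+_{\dr}}F^0(D\otimes_K\B_{\dr}).
\]

\begin{example}\label{examples}
(1) \emph{Torsion triples.} A filtered complex $F$ with $D\simeq0$ defines a triple $(0,F,0)$. For $0\le i<j<r$, let $E_{i,j}$ be the torsion triple given by the cone of $K\langle i\rangle\to K\langle j\rangle$. Then $M(E_{i,j})=t^{-j}\B_{\dr}^+/t^{-i}\B^+_{\dr}$.

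(2) \emph{Bundle triples.} Let $D$ be a finite dimensional $K$-vector space with a filtration by subspaces. Let $\se_0$ be an equivariant vector bundle with $H^1(X_{\FF},\se_0)=0$ and with completed stalk $D\otimes_Kt^{-r}\B^+_{\dr}$ at $\infty$. We get a triple $E$ with $A=H^0(X_{\FF},\se_0)$. Let $\se\subset\se_0$ be the modification at $\infty$ with completed stalk $F^0(D\otimes_K\B_{\dr})$. Then $M(E)=\rg(X_{\FF},\se)$. The \emph{slopes} of $E$ are those of $\se$.
\end{example}

We say that a triple \emph{has finite rank} if it is bounded and, for each $n$, the space $H^n(D)$ is finite dimensional and the map $H^n(\iota)$ comes from a bundle $\se_0$ as in Example \ref{examples}(2). There is no finiteness condition on $F^i$ for $i>0$.

\begin{lemma}\label{HN}
A bundle triple $E$ has a filtration $E^{>0}\subset E^{\ge0}\subset E$ whose graded pieces are bundle triples of slopes $>0$, $=0$, and $<0$.
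\end{lemma}
\begin{proof}
Let $\se'$ be one of the steps $\se^{>0},\se^{\ge0}$ of the Harder--Narasimhan filtration, and let $\se_0'$ be its saturation in $\se_0$. Since $\B_{\dr}^G=K$, a $G$-stable subspace of $D\otimes_K\B_{\dr}$ has the form $D'\otimes_K\B_{\dr}$. So the completed stalks of $\se'_0$ and $\se'$ are $D'\otimes_Kt^{-r}\B_{\dr}^+$ and $F^0(D'\otimes_K\B_{\dr})$, for a subspace $D'$ with the induced filtration. The bundle $\se'$ has no $H^1$ and $\se'_0/\se'$ is torsion. Hence $\se'_0$ has no $H^1$, and neither do the quotients of $\se'_0$ and $\se_0$. Taking global sections gives the required exact sequences of bundle triples.
\end{proof}

\subsubsection{Exponential maps}
Let $E$ be a triple and let $M=M(E)$. Multiplication induces a map
\[
F^{\ab}\otimes_K\check T\to(D\otimes_Kt^{-r}\B^+_{\dr})/F^0\to M[1],
\]
because $F^a\otimes_Kt^{-a}\B_{\dr}^+$ and $F^b\otimes_Kt^{-b}\B^+_{\dr}$ map compatibly to $F^0(D\otimes_K\B_{\dr})$. We denote its adjoint by
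\[
\sigma:\quad F^{\ab}\to\R\uHom_G(\check T,M)[1].
\]
The projection $\pi:M\to F^0(D\otimes_K\B_{\dr})$ induces a map $M\otimes T\to(F^a/F^b)(D\otimes_K\B_{\dr})$. By Tate's theorem and Lemma \ref{solid}(1), the classes $1$ and $\log\chi$ give
\[
F^{\ab}\oplus F^{\ab}[-1]\xrightarrow{\sim}\rg\big(G,(F^a/F^b)(D\otimes_K\B_{\dr})\big).
\]
Projecting on the second summand, we obtain
\[
\rho:\quad\rg(G,M\otimes T)[1]\to F^{\ab}.
\]
The maps $\sigma,\kappa,\rho$ are natural transformations of exact functors of $E$. The map $\rho$ commutes with the transition and boundary maps in $(a,b)$.

\subsubsection{The reciprocity law}
\begin{proposition}\label{reciprocity}
For every triple, $\rho\kappa\sigma$ is an automorphism of $F^{\ab}$.
\end{proposition}
\begin{proof}
The composite $(D\otimes_Kt^{-r}\B^+_{\dr})/F^0\to M[1]\to F^0(D\otimes_K\B_{\dr})[1]$ is the boundary map, which does not involve $A$. So $\rho\kappa\sigma$ is an endomorphism of the exact functor $F\mapsto F^{\ab}$, compatible with tensoring by $W\in\sd(\Q_{p,\square})$. Every filtered complex is obtained from the $W\otimes K\langle j\rangle$ by extensions and retracts. We may therefore assume that $F=K\langle j\rangle$, and that $a\le j<b$, since otherwise $F^{\ab}=0$.

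In this case, up to sign, $(\pi\otimes1)\kappa\sigma(1)$ is the boundary of the image of $\tau$ for the sequence
\[
0\to t^{-j}\B^+_{\dr}\otimes T\to t^{-r}\B^+_{\dr}\otimes T\to(t^{-r}\B^+_{\dr}/t^{-j}\B^+_{\dr})\otimes T\to0 .
\]
It is represented by the cocycle \eqref{cocycle}. Multiplying the two factors turns this cocycle into $\log\chi$. Hence $\rho\kappa\sigma=\pm1$.
\end{proof}

\section{Conjecture $C_{\dr}$ for triples}
In this section we show that $\kappa$ and $\kappa\sigma$ have the same image for triples of finite rank.

A \emph{pair} will mean a pair $(\check V,V)$ of finite subrepresentations of $\check T$ and $T$ with $\tau\in\check V\otimes V$. For a pair, $\kappa$ factors through $\tau:\check V^*\to V$. So we have maps, with the same composite as before,
\[
H^{n-1}(F^{\ab})\xrightarrow{\sigma}H^n(G,M\otimes\check V^*)\xrightarrow{\kappa}H^n(G,M\otimes V)\xrightarrow{\rho}H^{n-1}(F^{\ab}).
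\]
We call the pair \emph{good} for $E$ if here $\im\kappa=\im\kappa\sigma$ for all $n$. A pair containing a good pair is good.

\subsection{The case of coherent sheaves}
Let $E$ be a finite extension of shifts of bundle triples and of the $E_{i,j}$. Then the groups above are finite dimensional. We set
\[
L^n(E)=\lim\nolimits_{\check V}H^n(G,M\otimes\check V^*),\qquad R^n(E)=\colim_VH^n(G,M\otimes V),
\]
\[
\overline L^n(E)=L^n(E)/\sigma H^{n-1}(F^{\ab}),\qquad\overline R^n(E)=R^n(E)/\kappa\sigma H^{n-1}(F^{\ab}).
\]
By Proposition \ref{reciprocity}, $\sigma$ and $\kappa\sigma$ are injective in all degrees. Hence all four functors are cohomological, and $\kappa$ induces a natural map $\overline L^n\to\overline R^n$.

We call \emph{elementary} the triples $E_{j-1,j}$, the bundle triples of slopes $>0$, those of slope $0$, and the shifts $E[1]$ of bundle triples $E$ of slopes $<0$. Their Galois complexes are objects of $\scc$ placed in degree $0$.

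\begin{lemma}\label{elementary}
If $E$ is elementary, then $\overline L^n(E)=0$ for $n\le0$, and $\overline R^n(E)=0$ for $n\ge1$.
\end{lemma}
\begin{proof}
We have $L^n=0$ for $n<0$. So it suffices to check that $L^0$ and the $R^n$, $n\geq1$, have the same dimensions as $H^{-1}(F^{\ab})$ and the $H^{n-1}(F^{\ab})$. By Proposition \ref{finite}(2), we have $L^0(E)=\Hom(\check T,M(E))$, and this can be computed on the curve.

$\bullet$ \emph{The case of $E_{j-1,j}$.} Here $M=C(-j)$. The complex $F^{\ab}$ is $K[1]$ if $j=b$, is $K$ if $j=a$, and is $0$ otherwise. The space of equivariant $\B^+_{\dr}$-linear maps $\check T\to C(-j)$ is $K$ if $j=b$ and $0$ otherwise. This settles $L^0$.

By Tate--Sen theory, $H^n(G,C(-j)\otimes V)$ vanishes for $n\ge2$ and is dual to $\Hom(V,C(j))$ for $n=1$. By Proposition \ref{finite}(2), the dual of $R^1$ is therefore $\Hom(T,C(j))$. This is $K$ if $j=a$ and $0$ otherwise, as required.

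$\bullet$ \emph{The case of bundles: $L^0$.} Let $\se$ be the bundle and $D$ the filtered space. If the slopes are $\ge0$, then $L^0=\Hom(\check T,\se)=0$ because $\se$ is torsion free. If they are $<0$, then
\[
L^0=\Ext^1(\check T,\se)=\Hom_{\B^+_{\dr},G}\big(\check T,(D\otimes_K\B_{\dr})/F^0\big)=\big((F^a/F^b)(D\otimes_K\B_{\dr})\big)^G=F^aD/F^bD .
\]

$\bullet$ \emph{The case of bundles: $R^n$.} Write $R^n(\se)$ for the value of $R^n$ on the unshifted bundle triple. We have $R^n(\se)=\colim_V\Ext^n(\se^\vee,V)$. Its dual is $\lim_V\Ext^{2-n}(V,\se^\vee(1))$. If the slopes of $\se$ are $0$, $>0$, or $<0$, then $\se^\vee(1)$ is respectively finite, in $\scc[-1]$, or in $\scc$. So Proposition \ref{finite} identifies this limit with $\Ext^{2-n}(T,\se^\vee(1))$, for $n\ge1$ in the first two cases and for $n\ge2$ in the third. Dualizing again, we get in these ranges
\[
R^n(\se)\simeq\Ext^n(\se^\vee,T)=H^n\big(G,(F^a/F^b)(D\otimes_K\B_{\dr})\big).
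\]
This is $F^aD/F^bD$ for $n=1$ and $0$ for $n\ge2$. Taking into account the shift in the third case, this is the claim.
\end{proof}

\begin{proposition}\label{coherent}
Let $E$ be one of the $E_{i,j}$, or a bounded triple all of whose cohomology objects are bundle triples. Then $E$ has a good pair.
\end{proposition}
\begin{proof}
We first show that $\kappa:\overline L^n(E)\to\overline R^n(E)$ is zero. There is a distinguished triangle $E'\to E\to E''$ in which $E'$ is a finite extension of triples $P[-i]$ with $P$ elementary and $i\le n-1$, and $E''$ is a finite extension of such triples with $i\ge n$. Indeed, $E_{i,j}$ is itself an extension of elementary triples, so we take $E'=E$ or $E'=0$. In the second case, using Lemma \ref{HN}, we take for $E'$ the fiber of
\[
\tau_{\le n-1}E\to\big(H^{n-1}(E)/H^{n-1}(E)^{\ge0}\big)[1-n].
\]
By Lemma \ref{elementary}, $\overline L^n(E'')=0$ and $\overline R^n(E')=0$. Thus $\overline L^n(E')\to\overline L^n(E)$ is surjective, and its composite with $\kappa$ factors through $\overline R^n(E')=0$.

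We now descend to a finite level. Fix a pair $(\check V_0,V_0)$. All the spaces being finite dimensional, we can find $\check V\supset\check V_0$ such that $H^n(G,M\otimes\check V^*)$ and $L^n(E)$ have the same image in $H^n(G,M\otimes\check V_0^*)$. We can also find $V\supset V_0$ such that the kernel of $H^n(G,M\otimes V_0)\to R^n(E)$ dies in $H^n(G,M\otimes V)$. Only finitely many $n$ matter, and the resulting pair $(\check V,V)$ is good.
\end{proof}

\subsection{The case of finite rank}
\begin{theorem}\label{triples}
Every triple of finite rank has a good pair.
\end{theorem}
\begin{proof}
Let $E=(A,F,\iota)$ have finite rank. The image $\mathrm{Fil}^iH^n$ of $H^n(F^i)\to H^n(D)$ is a solid submodule of a finite dimensional space, hence a subspace. Choose a basis of each $H^n(D)$ adapted to this filtration, and lift each basis vector of level $j$ to $H^n(F^j)$. This gives a map of filtered complexes
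\[
F_0:=\bigoplus\nolimits_n(H^n(D),\mathrm{Fil})[-n]\to F
\]
that is an isomorphism on $D$. We get a triangle $E_0\to E\to E_1$. The cohomology objects of $E_0=(A,F_0,\iota)$ are bundle triples, and $E_1$ is the torsion triple given by the cone $F_1$.

By Proposition \ref{coherent}, there is a pair $(\check V,V)$ that is good for $E_0$ and for the finitely many $E_{i,j}$. We claim that it is good for $E$. Write $\Psi(-)=\rg(G,M(-)\otimes\check V^*)$. The equality of images can be checked on sections over an extremally disconnected set $S$. Evaluation at $S$ is exact, and it turns a filtered complex into a complex of representations of a finite linear quiver over the abstract field $K$. Such a complex is the sum of its shifted cohomology groups, and these are direct sums of interval modules.

\emph{Step 1: $F(S)\to F_1(S)$ has a section.} Compose a splitting $F(S)\simeq\bigoplus_nH^n(F(S))[-n]$ with the maps $H^n(F^i)(S)\to(\mathrm{Fil}^iH^n)(S)$. This gives a map $F(S)\to F_0(S)$ whose restriction to $F_0(S)$ is the identity on cohomology. So the triangle $F_0(S)\to F(S)\to F_1(S)$ splits.

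View $F_1(S)$ as a solid filtered complex via the colimit preserving functor $\sd(K)\to\sd(K_\square)$. It is a direct sum of shifts of the $E_{i,j}$. Set $E'_1=\Q_{p,\square}[S]\otimes F_1(S)$. By adjunction, the section lifts the counit $E'_1\to E_1$ to a map $E'_1\to E$.

\emph{Step 2: $\Psi(E_1')(S)\to\Psi(E_1)(S)$ is surjective on cohomology.} The tautological element of $\Q_{p,\square}[S](S)$ gives the first arrow in
\[
\Psi(F_1(S))(*)\to\Psi(E_1')(S)\to\Psi(E_1)(S).
\]
We claim that the composite is an isomorphism for every torsion filtered complex $F_1$. Both sides are exact in $F_1$, and $F_1$ is obtained by extensions and retracts from the $W\otimes E_{j-1,j}$, with $W\in\sd(\Q_{p,\square})$. For these, both sides are $W(S)\otimes\Psi(E_{j-1,j})$, by Lemma \ref{solid}(1) and because $\Psi(E_{j-1,j})$ is a perfect complex.

\emph{Step 3: conclusion.} Set $E'=E_0\oplus E'_1$. By Step 2 and the long exact sequence of $E_0\to E\to E_1$, the map $H^n\Psi(E')(S)\to H^n\Psi(E)(S)$ is surjective. By Lemma \ref{solid}(1), goodness is preserved by shifts, direct sums, and tensoring with the flat module $\Q_{p,\square}[S]$. So our pair is good for $E'$. Hence $\kappa$ maps $H^n\Psi(E)(S)$ into the image of $\kappa\sigma$.
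\end{proof}

\section{Conjecture $C_{\dr}$}
We now apply Theorem \ref{triples} to the triples attached to varieties.

\subsection{The basic comparison theorem}
We quote the following result from \cite{CN1} and \cite{Bos} for usual cohomology, and from \cite{AGN} for compactly supported cohomology. See also \cite[Prop.~4.4]{CGN} and \cite[Sec.~1.3]{CGLN} for the equivariant solid formulation.

\begin{theorem}\label{basic}
Let $X$ be a smooth dagger variety over $K$ of dimension $\le d$ and let $r\ge2d+2$. Let $?\in\{\emptyset,c\}$, with $X$ partially proper if $?=c$. There is a natural distinguished triangle in $\sd(G)$
\[
\rg_{\proeet,?}(X_C,\Q_p(r))\to[\rg_{\hk,?}(X_C)\widehat\otimes\B^+_{\st}]^{N=0,\varphi=p^r}\to(\rg_{\dr,?}(X)\otimes_K\B^+_{\dr})/F^r .
\]
The second arrow is induced by the Hyodo--Kato map to $\rg_{\dr,?}(X)\otimes_K\B^+_{\dr}$. If $H^*_{\dr,?}(X)$ has finite rank, the $H^n_{\hk,?}(X_C)$ are $(\varphi,N,G)$-modules of the same ranks, with slopes $\le2d$, and the middle term has cohomology $(H^n_{\hk,?}(X_C)\widehat\otimes\B_{\st}^+)^{N=0,\varphi=p^r}$.
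\end{theorem}

Here $\widehat\otimes$ is taken over the coefficient field of Hyodo--Kato cohomology. Take $r\ge\max(2d+2,b)$. Twisting by $\Q_p(-r)$, we get a triple $E_?(X)$ with
\[
M(E_?(X))\simeq\rg_{\proeet,?}(X_C,\Q_p),\qquad F^{\ab}=\rg_?(X,\Omega^{\ab}).
\]
If $H^*_{\dr,?}(X)$ has finite rank, so does this triple. Indeed, the eigenspaces above are the global sections of the bundles attached in \cite[Ch.~10]{FF} to the $H^n_{\hk,?}(X_C)$ with Frobenius divided by $p^r$, and these bundles have positive slopes.

\subsection{The main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
All three isomorphisms will be induced by $\rho$, so naturality and the compatibilities in $(a,b)$ are clear. Let $M=M(E_?(X))$. By Proposition \ref{reciprocity},
\begin{equation}\label{split}
H^{n+1}(G,M\otimes T)=\im(\kappa\sigma)\oplus\ker\rho,
\end{equation}
and $\rho$ maps the first summand isomorphically onto $H^n_?(X,\Omega^{\ab})$.

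(1) By Theorem \ref{triples}, $E(X)$ has a good pair. The map $\kappa$ factors through the map attached to this pair. Hence $\im\kappa=\im\kappa\sigma$.

(2) Write $X$ as an increasing union of partially proper opens $U_k$ with de Rham cohomology of finite rank. One can take finite unions of naive interiors of affinoids: their finite intersections have cohomology of finite rank by \cite[Th.~A]{GK}, and Mayer--Vietoris applies. By Poincar\'e duality \cite{AGN}, the triples $E_c(U_k)$ have finite rank. They map to $E_c(X)$, and $M=\colim_kM_k$ with $M_k=M(E_c(U_k))$.

Choose a good pair $(\check V_k,V_k)$ for each $E_c(U_k)$. Choose $G$-stable lattices in the $\check V_k$ that tend to $0$ in the Banach space $\check T$. The closure of their sum is compact. Inverting $p$, we get a Smith subrepresentation $T'\subset\check T$ containing \emph{all} the $\check V_k$.

Let $S$ be extremally disconnected, and let $x:\Q_{p,\square}[S]\otimes\check T\to M[n+1]$ be a section of the source of $H^{n+1}(\kappa)$. By Lemma \ref{solid}(1), the restriction of $x$ to $\Q_{p,\square}[S]\otimes T'$ factors through some $M_k[n+1]$. Restrict further to $\check V_k$, for this same $k$. Since $(\check V_k,V_k)$ is good for $E_c(U_k)$, we get $\kappa(x)\in\im\kappa\sigma$.

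(3) Write $X$ as an increasing union of quasi-compact dagger opens $U_k$. They have de Rham cohomology of finite rank \cite{GK}, and $M=\R\lim_kM_k$ with $M_k=M(E(U_k))$. By Lemma \ref{solid}(2), we have an exact sequence
\[
0\to\R^1\lim\nolimits_kH^n(G,M_k\otimes T)\to H^{n+1}(G,M\otimes T)\to\lim\nolimits_kH^{n+1}(G,M_k\otimes T).
\]
By (1), the submodule $\im\kappa\cap\ker\rho$ maps to $0$ in each $H^{n+1}(G,M_k\otimes T)$. So it lies in the $\R^1\lim$ term, and by Lemma \ref{solid}(3) it dies in the separated quotient. Now \eqref{split} gives $\overline{\D}^n_{\ab}(M)=\im(\kappa\sigma)^{\sep}\simeq H^n(X,\Omega^{\ab})^{\sep}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
By Galois descent, $\rg_{\proeet}(X,V)=\rg(G,M\otimes V)$ for finite $V$. For a good pair, the image in question is $\im\kappa\sigma$, which $\rho$ identifies with $H^n(X,\Omega^{\ab})$.
\end{proof}

\begin{remark}
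Let $u$ be an isomorphism in $\sd(G)$ between the complexes of two varieties $X$ and $Y$, in the setting of (1) or (2). By the theorem, $\rho\kappa u_*\sigma$ is a quasi-isomorphism $\rg_?(X,\Omega^{\ab})\to\rg_?(Y,\Omega^{\ab})$. Thus the Galois complex determines these complexes as well as the Hodge--de Rham spectral sequence.
\end{remark}

\section{Conjecture $C_{\st}$: a counterexample}
This section is devoted to the proof of Theorem \ref{counter}.

\subsection{A splitting lemma}
Fix an elliptic curve over $K$ with good supersingular reduction. Let $\mathfrak G$ be the formal group of its reduction and let $\Sigma$ be the analytification of the complement of the origin. The group $H^1_{\hk}(\Sigma_C)$ has rank $2$ and slope $1/2$, and $F^1H^1_{\dr}(\Sigma)=H^1_{\dr}(\Sigma)$. So the associated bundle $\mathcal S$ is semistable of slope $1/2$. By \cite[Ch.~4]{FF}, we have an isomorphism of Banach representations
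\[
H^0(X_{\FF},\mathcal S)(1)\simeq\mathfrak G(\mathfrak m_{C^\flat}).
\]

\begin{lemma}\label{splitting}
Let $A^0\to A^1$ be a map of Banach representations with closed image, cokernel $B'$, and kernel a Tate twist $B$ of $H^0(X_{\FF},\mathcal S)$. Then $[A^0\to A^1]\simeq B\oplus B'[-1]$ in $\sd(G)$.
\end{lemma}
\begin{proof}
Twisting, we may assume that $B=\mathfrak G(\mathfrak m_{C^\flat})$. Exact sequences of $\Q_p$-Banach spaces split. Hence the obstruction in $\Ext^2_{\sd(G)}(B',B)$ comes from $H^2(G,\uHom(B',B))$, where $\uHom$ is not derived. Let $K_\infty$ be the cyclotomic $\Z_p$-extension of $K$, and let $H$ be its absolute Galois group. Since $G/H\simeq\Z_p$, it suffices to show that $H^i(H,\uHom(B',B))=0$ for $i\ge1$. We adapt an argument of Coates and Greenberg \cite{CG}. It works verbatim with a profinite set of parameters, which we omit.

Let $v$ be the valuation of $C^\flat$. For $c>0$, set $I_c=\{v>c\}$ and $B_c=\mathfrak G(I_c)$. The $B_c$ are bounded open lattices of $B$ tending to $0$, and $B_c/B_{2c}=I_c/I_{2c}$. Let $\Lambda$ be a $G$-stable unit ball of $B'$. After scaling, a continuous $i$-cocycle $f$ takes values in $\Hom(\Lambda,B_c)$, which carries the topology of pointwise convergence.

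The group $H$ is also the absolute Galois group of the perfectoid field $\widehat K_\infty^\flat$. Choose $\varpi$ in this field with $0<v(\varpi)\le c/4$. The trace maps between its finite extensions are surjective on maximal ideals. So there is a measure $\mu$ on $H$, with values in $\so_{C^\flat}$ and total mass $\varpi$, such that $\mu(hU)=h\mu(U)$. Integrating $f$ modulo $B_{2c}$ against $\varpi^{-1}\mu$ in the last variable shows that $f$ becomes a coboundary in
\[
\Hom(\Lambda,I_{3c/4}/I_{3c/2})=\Hom(\Lambda,B_{3c/4}/B_{3c/2}).
\]
As $\Lambda$ is topologically free, we can lift the bounding cochain to a cochain $f'$ with values in $\Hom(\Lambda,B_{3c/4})$. Then $f-\partial f'$ takes values in $\Hom(\Lambda,B_{3c/2})$. We iterate. The sum of the cochains $f'$ converges, and its coboundary is $f$.
\end{proof}

\subsection{The varieties}
As in \cite{CNS}, we produce negative slopes by means of a nonconstant period map. Let $\Delta$ be the open unit disc with coordinate $s$, and set $\alpha(s)=\exp(p^2(1+s))$. For $q\in\{1,p\}$, define
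\[
\widetilde P=(\mathbf A^3\setminus0)\times\mathbf G_m\times\Delta,\qquad\gamma_q(x,u,s)=(px,\,q\alpha(s)u,\,s),\qquad P_q=\widetilde P/\gamma_q^{\Z}.
\]
The variety $P_q$ is a $\mathbf G_m$-torsor over the product of a Hopf threefold and $\Delta$. So it is smooth and partially proper of dimension $5$. We set
\[
X=(P_p\times\Sigma)\sqcup P_1,\qquad Y=(P_1\times\Sigma)\sqcup P_p .
\]

\subsubsection{De Rham cohomology}
\begin{lemma}\label{derham}
Let $Z$ be $P_q$ or $P_q\times\Sigma$, and let $?\in\{\emptyset,c\}$. The filtered complex $\rg_{\dr,?}(Z)$ is the direct sum of finitely many $K\langle j\rangle[-n]$ and of a torsion filtered complex that does not depend on $q$. The nonzero groups $H^n_{\dr}(P_q)$ each have a single jump, as follows:
\[
\begin{array}{c|cccccc}
n&0&1&2&5&6&7\\\hline
\text{dimension}&1&2&1&1&2&1\\
\text{jump}&0&0&1&3&3&4
\end{array}
\]
\end{lemma}
\begin{proof}
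The filtered de Rham complex of $P_q$ is the fiber of $\gamma_q^*-1$ on the \v Cech--de Rham complex of $\widetilde P$ for the Stein covering $\{x_i\ne0\}$. Expand forms according to their degree of homogeneity $(m,k)$ in $(x,u)$. Put $\upsilon=\dlog u$. In degree $(m,k)$, the operator $\gamma_q^*$ is the product of the function $p^m(q\alpha)^k$ and of the unipotent substitution $\upsilon\mapsto\upsilon+p^2ds$.

For $(m,k)\ne(0,0)$, the function $p^m(q\alpha)^k-1$ has absolute value either $\ge1$ everywhere, or $|kp^2|\neq0$ everywhere. Its inverse thus grows at most linearly in $k$, which does not affect convergence on $\mathbf G_m$. So $\gamma_q^*-1$ is a filtered automorphism of the complement of the part of degree $(0,0)$.

In degree $0$, the Hodge cohomology of $\mathbf A^3\setminus0$ is spanned by $1$ and by $w=\dlog x_1\wedge\dlog x_2\wedge\dlog x_3\in H^2(\Omega^3)$. We obtain, for both values of $q$,
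\[
\rg_{\dr}(P_q)\simeq(K\oplus Kw)\otimes_K\Omega^\bullet(\Delta)\otimes_K\textstyle\bigwedge(\theta,\upsilon).
\]
Here $\theta$ is a suitable generator of $H^1(\Z,K)$, the elements $\theta,\upsilon$ have degree $1$ and filtration $0,1$, and $d\upsilon=ds\wedge\theta$.

Evaluation at $s=0$ splits off $K$ from $\Omega^\bullet(\Delta)$ and $K\theta\upsilon$ from $\Omega^\bullet(\Delta)\theta\upsilon$, with acyclic complements. The cohomology of $\Omega^\bullet(\Delta)\theta\oplus\Omega^\bullet(\Delta)\upsilon$ has basis $\theta$ and $\upsilon'=\upsilon-s\theta$. The map $f\theta+g\upsilon\mapsto f(0)\theta-f'(0)\upsilon'$, for $f,g\in\so(\Delta)$, is a retraction onto their span, and it kills $F^1$. This proves the lemma for usual cohomology of $P_q$.

The complex $\rg_{\dr}(\Sigma)$ is the sum of $K\langle0\rangle$, of $K\langle1\rangle^2[-1]$, and of a torsion complex. The case of $P_q\times\Sigma$ follows by taking tensor products.

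All the maps used are continuous maps of complexes of nuclear Fr\'echet spaces. By Serre duality on the Stein pieces and codescent, the termwise strong duals of these complexes compute compactly supported cohomology. Strong duality is exact on nuclear Fr\'echet spaces, so the case $?=c$ follows.
\end{proof}

\subsubsection{Hyodo--Kato cohomology}
The group $\gamma_q^{\Z}$ acts trivially on $H^*_{\dr}(\widetilde P)=\bigwedge(\upsilon,w)$, and we have exact sequences
\begin{equation}\label{wang}
0\to\theta\, H^{n-1}_{\dr}(\widetilde P)\to H^n_{\dr}(P_q)\to H^n_{\dr}(\widetilde P)\to0 .
\end{equation}
By the Hyodo--Kato isomorphism, a pullback or cup product map that is bijective on de Rham cohomology is bijective on Hyodo--Kato cohomology. Thus, for $H^n=H^n_{\hk}(P_{q,C})$, we have $H^2=\bigwedge^2H^1$ and $H^{5+i}=H^5\otimes H^i$, and $H^5$ is the Tate module attached to $\Q_p(-3)$. The K\"unneth formula holds for $P_q\times\Sigma$.

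\begin{lemma}\label{hk}
The module $H^1_{\hk}(P_{q,C})$ has a $G$-invariant basis $e_0,e_1$ with $\varphi e_0=e_0$, $\varphi e_1=pe_1$, and $Ne_0=0$. We have $Ne_1=0$ if $q=1$, and $Ne_1=e_0$ if $q=p$.
\end{lemma}
\begin{proof}
The fiber of $P_p$ at $s=0$ maps to $P_p$ and to the Tate curve $\mathbf G_m/(p\alpha(0))^{\Z}$. By \eqref{wang} and its analogs, both maps are isomorphisms on $H^1_{\dr}$. This gives the case $q=p$.

The variety $P_1$ is open in the similar family over $\{|z|<|p|\}$ with $\alpha=\exp z$. The fiber of that family at $z=0$ is the product of the Hopf threefold and $\mathbf G_m$. Again both inclusions are isomorphisms on $H^1_{\dr}$. This gives the case $q=1$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
By Lemma \ref{hk}, $N$ is nonzero on the summand $H^1(P_p)\otimes H^1(\Sigma)$ of $H^2_{\hk}(X_C)$. It vanishes on the cohomology of $P_1\times\Sigma$ and on the line $H^2(P_p)$, hence on $H^2_{\hk}(Y_C)$. The claims about $H^{10}_{\hk,c}$ follow by Poincar\'e duality \cite{AGN}. It remains to compare the Galois complexes.

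\emph{Step 1: splitting by degrees.} Let $Z$ be $P_q$ or $P_q\times\Sigma$. By Lemma \ref{derham}, the triple $E_?(Z)$ is the sum of a torsion triple independent of $q$ and of a triple $E=(A,F,\iota)$ with $F$ a finite sum of $K\langle j\rangle[-n]$'s.

The map $(x_1,x_2,x_3,u,s)\mapsto(x_1^2,x_2^2,x_3^2,u^2,s)$ induces a finite endomorphism $f$ of $P_q$. By \eqref{wang}, its only eigenvalue on $H^n$ is $1,2,4,8,16,32$, for $n=0,1,2,5,6,7$ respectively. On $P_q\times\Sigma$ we use $f\times[-1]$. In both cases, the eigenvalues in different degrees are different, and by duality the same holds with compact support.

By Deligne's splitting argument \cite{De}, the unfiltered object $(A,D,\iota)$ is the sum of its shifted cohomology objects. So is $F$. The two induced splittings of $D$ are homotopic, since $D$ is a perfect complex over a field. Hence $E\simeq\bigoplus_nH^n(E)[-n]$.

\emph{Step 2: usual cohomology.} Let $\se^n_q$ be the bundle attached to the filtered $(\varphi,N,G)$-module $H^n(P_q)$. Set
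\[
M_q=\bigoplus\nolimits_n\rg(X_{\FF},\se^n_q)[-n],\qquad M'_q=\bigoplus\nolimits_n\rg(X_{\FF},\se_q^n\otimes\mathcal S)[-n-1].
\]
By Step 1, there is a Galois complex $M''$ such that
\begin{align*}
\rg_{\proeet}(X_C,\Q_p)&\simeq M_p\oplus M'_p\oplus M_1\oplus M'',\\
\rg_{\proeet}(Y_C,\Q_p)&\simeq M_1\oplus M'_1\oplus M_p\oplus M''.
\end{align*}
So we need to show that $M'_p\simeq M_1'$. The bundles $\se^n_q$ do not depend on $q$ for $n\ne1,6$, and $\se^6_q=\se^1_q(-3)$. By Lemmas \ref{derham} and \ref{hk}, there is an exact sequence
\[
0\to\mathcal S\to\se^1_q\otimes\mathcal S\to\mathcal L\otimes\mathcal S\to0,
\]
where $\mathcal L$ is the line bundle of degree $-1$ given by $\varphi=p$ and jump $0$. The outer terms do not depend on $q$ and have slopes $1/2$ and $-1/2$. Thus $\rg(X_{\FF},\se_q^1\otimes\mathcal S)$ is a two-term complex in $\scc$ with kernel $H^0(X_{\FF},\mathcal S)$ and cokernel $H^1(X_{\FF},\mathcal L\otimes\mathcal S)$. By Lemma \ref{splitting}, in $\sd(G)$ it is the sum of its shifted cohomology groups. Hence it does not depend on $q$.

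\emph{Step 3: compact support.} By Poincar\'e duality, the bundles that occur are Tate twists of the duals of the ones above. The bundle $(\se^1_q\otimes\mathcal S)^\vee$ is an extension of $\mathcal S^\vee$, which has slope $-1/2$, by $(\mathcal L\otimes\mathcal S)^\vee$. The self-duality of the elliptic curve gives $(\mathcal L\otimes\mathcal S)^\vee\simeq\mathcal S(2)$. So Lemma \ref{splitting} applies again, and we conclude as in Step 2. \qed

\end{document}
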